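\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\W}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{theorem*}{Theorem}

\title{Selling to Gradient Learners:\\ A Tight Factor of Four via Hindsight Menus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much a seller can gain by manipulating buyers who learn to bid with online gradient ascent. Even if she redesigns the auction in every round, her long-run revenue is at most four times that of the optimal Bayesian incentive compatible mechanism. This holds for any number of independent buyers, arbitrary multi-item valuations and any downward-closed constraint, provided each buyer uses the same step sizes for all of his types. The factor four is exact, already for one item and one buyer who never overbids. Gradient ascent is therefore manipulable, which answers a question of Ahunbay, Zheng and Lin, but only by a constant, whereas for Hedge the factor is unbounded. The proof has two parts. First, the utility of gradient ascent on a simplex is, up to a vanishing error, the value of choosing optimally in hindsight from a fixed menu. Second, a chain of fictitious learners converts these menus into one feasible truthful mechanism that collects a quarter of the seller's revenue.
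\end{abstract}

\allowdisplaybreaks

\section{Introduction}

A seller meets the same $N$ buyers in each of $T$ rounds. In every round, each buyer draws a fresh type and bids as his learning algorithm prescribes. The seller knows the algorithm and may change the auction whenever she likes. Her natural benchmark is $\OPT$, the revenue of the best truthful mechanism for a single round. We study the following question.

\begin{center}
\emph{If the buyers run online gradient ascent, how much more than $\OPT$\\ can the seller extract by manipulating their learning?}
\end{center}

For many standard algorithms there is no limit. Braverman, Mao, Schneider and Weinberg \cite{BMSW} consider a buyer who runs a \emph{mean-based} algorithm, such as Hedge, for each of his values. They show that the seller can collect almost his entire expected value. If the buyer never overbids, she can still exceed $\OPT$ by an unbounded factor. Full extraction extends to several mean-based buyers \cite{CWWZ}.

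The known remedies change the algorithm. One can minimise regret against imitating other types \cite{BMSW}, or a strong form of swap regret \cite{MMSS,ACMMSS}. For a single item, one can also learn over quantiles instead of bids \cite{KSS,Zhao,CLWZ}. These results do not cover the most direct implementation, which keeps a distribution over bids for each type and updates it by online gradient ascent (OGA) \cite{Zinkevich}.

OGA is not mean-based, and it has guarantees beyond no-regret \cite{Ahunbay,AB,CDLWZ}. Ahunbay, Zheng and Lin \cite{AZL} use these guarantees to prove that OGA reaches the second-price outcome in complete-information first-price auctions. Part of their motivation is that OGA might resist a strategic seller, and they ask whether it is non-manipulable in the model of \cite{BMSW}. To our knowledge, the literature contains no bound in that model better than the expected welfare.

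\subsection{Technical Barriers \& Contributions}

We determine the worst-case factor exactly, and we do so for general Bayesian mechanism design.

\begin{theorem*}[Informal version of Theorems \ref{thm:upper} and \ref{thm:lower}]
Suppose that each buyer runs OGA for each of his types, with a sequence of no-regret step sizes common to these types.
\begin{enumerate}[label=(\alph*)]
\item For any number of independent buyers, any valuations over bundles and any downward-closed constraint, every adaptive seller earns at most $4\cdot\OPT+o(1)$ per round.
\item No smaller constant is valid, even for one buyer and one item in the model of \cite{BMSW}, and even if the buyer never overbids.
\end{enumerate}
\end{theorem*}

The upper bound also holds for buyers who never overbid when types are one-dimensional, and it tolerates sampled or bandit feedback. The buyers need not coordinate their step sizes or starting points. Under full feedback they need not know the prior.

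The main barrier is that (a) cannot follow from any regret guarantee of an individual type. Such guarantees continue to hold when different types use different step sizes, and in that case the factor is unbounded (Proposition \ref{prop:spread}). A proof must therefore relate different learners to one another.

\paragraph{Gradient Ascent as an Optimum in Hindsight}
We show that there is a finite list of \emph{plans}, independent of the payoffs, with the following property. Each plan is a sequence of mixed strategies together with a penalty, and the utility of OGA is, up to $o(1)$, the penalised payoff of the best plan (Theorem \ref{thm:hindsight}). In particular, this utility is essentially a convex function of the whole payoff sequence. If we treat plans as products and penalties as surcharges, the list becomes a menu, and every menu is a truthful mechanism. This mechanism reproduces the buyer's utility. It does not reproduce his payment, and the seller's gain comes from that discrepancy.

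\paragraph{Fictitious Learners \& Congestion Tolls}
To control the payment, we introduce for each $c\in(0,1)$ a fictitious learner who pays only a fraction $c$ of the prices and moves on a simplex of mass $c^2$. Comparing neighbouring learners bounds the real payment by four times the average payment in their menus. With several buyers there is a second obstacle, since the menus of different buyers need not be jointly feasible. We overcome it by charging the fictitious learners tolls, given by the dual of a linear program. The tolls cost nothing in the constant.

\subsection{Further Related Work}

\paragraph{Manipulating learners}
Deng, Schneider and Sivan \cite{DSS} show that no-swap regret prevents manipulation in two-player games, and \cite{MMSS,ACMMSS} identify the stronger notions needed with private types. Fikioris, Sivan and Tardos \cite{FST} exhibit a $3\times3$ game in which OGA is manipulable. That example does not concern revenue from a buyer with private values. Collina, Fullerton, Liu and Weinberg \cite{CFLW} show that making several no-regret learners exactly non-manipulable in general games is as hard as computing a Nash equilibrium. The efficient multi-buyer guarantees in \cite{KSS,Zhao} concern a single item. Ours gives up exactness, and in return covers the unmodified algorithm and arbitrary valuations.

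\paragraph{Gradient dynamics in auctions}
The works \cite{AB,AZL,BDBAPS} study where gradient ascent goes when the auction is fixed. We allow the auction to vary, and we neither assume nor prove convergence of the bids.

\paragraph{Borrowed techniques}
The threshold form of projection onto a simplex is classical \cite{HWC}, as is the stability of monotone maps that commute with translations \cite{CT}. Lemma \ref{lem:two} adapts the usual monotonicity argument for projections, and Lemma \ref{lem:track} adapts the dynamic regret argument of \cite{Zinkevich}. Treating buyers separately while preserving the distribution each presents to the others is an idea from Bayesian black-box reductions \cite{HL,DW}; see also \cite{Alaei}. The sufficiency of downward incentive constraints goes back to \cite{Moore} and is used in \cite{BMSW}. Our lower bound takes from \cite{BMSW} the device of making a bid attractive and then overcharging for it.

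\subsection{Overview of the Paper}
Section \ref{sec:prelim} gives the model. Section \ref{sec:structure} proves the hindsight formula and compares pairs of learners. Section \ref{sec:upper} proves the upper bound, and Section \ref{sec:lower} shows that it is tight. Three supporting proofs appear in the Appendix.

\section{Preliminaries}\label{sec:prelim}

We write $\Delta(A)$ for the simplex over a finite set $A$, viewed as a face of $\Delta(B)$ when $A\subseteq B$. The all-ones vector is $\ones$, the Euclidean norm is $\|\cdot\|$, Euclidean projection is $\Pi$, and $u^+=\max\{u,0\}$ coordinatewise. For two sequences of vectors, we abbreviate
\[
\av{w}{g}=\frac1T\sum_{t=1}^T\ip{w^t}{g^t}.
\]

\subsection{Environments and repeated auctions}

\begin{definition}
An \textbf{environment} specifies, for each buyer $i$, a finite set $\Omega_i\ni\varnothing$ of outcomes and a distribution $q_i$ over finitely many types. A type is a function $v:\Omega_i\to[0,1]$ with $v(\varnothing)=0$, and types are independent across buyers. The environment also specifies a non-empty set of feasible outcome profiles, closed under replacing any coordinate by $\varnothing$. It is \textbf{single-parameter} if each $\Omega_i$ has just one other outcome, in which case we identify types with numbers.
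\end{definition}

For example, $\Omega_i$ may be the set of all bundles of items, with arbitrary complementarities and correlations among a buyer's values. We let $\OPT$ be the largest expected revenue of a Bayesian incentive compatible, interim individually rational mechanism. For one buyer and one item, $\OPT=\max_r r\Pr[v\ge r]$ \cite{Myerson}.

The seller fixes finite bid sets $B_i$, each containing a \emph{null bid} $0$. In round $t$ she chooses an auction, which maps each bid profile to a lottery over feasible outcomes and to payments in $[0,1]$. A null bid receives $\varnothing$ and pays nothing. Her choice may depend on the past and on the buyers' current mixed strategies. Fresh types are then drawn, and bids are made.

Type $v$ of buyer $i$ considers the bids in a set $B_i(v)\subseteq B_i$ containing $0$. The buyers are \textbf{unrestricted} if $B_i(v)=B_i$ always. They are \textbf{conservative} if the environment is single-parameter and $B_i(v')\subseteq B_i(v)$ whenever $v'\le v$. Buyers who never overbid are conservative.

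\subsection{Online gradient ascent}

Type $v$ of buyer $i$ bids according to $x_{i,v}^t\in\Delta(B_i(v))$, so the buyer's bid has law $\bar x_i^t=\sum_v q_i(v)x^t_{i,v}$. Averaging over the other buyers' bids, a bid $b$ yields a lottery $a_i^t(b)$ over $\Omega_i$ and an expected payment $p_i^t(b)$. Let $v(a_i^t)$ be the vector of expected values of these lotteries. The utility gradient of type $v$ is $g_{i,v}^t=v(a_i^t)-p_i^t$. From an arbitrary starting point, he updates
\[
x_{i,v}^{t+1}=\Pi_{\Delta(B_i(v))}\big[x_{i,v}^t+\eta_{it}(g_{i,v}^t+\xi_{i,v}^t)\big].
\]
Conditionally on the past and on the current auction, the noise $\xi_{i,v}^t$ has mean zero and $\E\|\xi_{i,v}^t\|^2\le\sigma^2$. Exact gradients, as in \cite{AZL}, correspond to $\sigma=0$. The seller's revenue per round is $\Rev_T=\E\sum_i\av{\bar x_i}{p_i}$.

The step sizes $\eta_{it}>0$ are deterministic and non-increasing in $t$. They may depend on $T$ and on the buyer, but not on his type. Put
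\[
\alpha_i=\frac1{T\eta_{iT}},\qquad \bar\eta_i=\frac1T\sum_{t=1}^T\eta_{it},\qquad \err_i=|B_i|(1+\sigma^2)\big(\alpha_i+\bar\eta_i^{1/3}\big).
\]
The step sizes are \textbf{admissible} if $\alpha_i,\bar\eta_i\to0$ as $T\to\infty$. This is the usual no-regret condition. We drop the index $i$ when only one buyer is under discussion.

Let $\nu_s=1/\eta_s-1/\eta_{s-1}\ge0$, with $1/\eta_0=0$. These weights sum to $1/\eta_T$, and any numbers $u_t$ satisfy
\begin{equation}\label{eq:layers}
\sum_{t=1}^T u_t=\sum_{s=1}^T\nu_s\sum_{t=s}^T\eta_tu_t .
\end{equation}
In particular, if $\phi_1,\dots,\phi_{T+1}$ lie in an interval of length $C$, then
\begin{equation}\label{eq:abel}
\Big|\frac1T\sum_{t=1}^T\frac{\phi_{t+1}-\phi_t}{\eta_t}\Big|\le C\alpha .
\end{equation}

\section{Gradient Ascent as an Optimum in Hindsight}\label{sec:structure}

Fix a buyer and his step sizes. We will need copies of his algorithm that move on rescaled simplices.

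\begin{definition}
A \textbf{learner} on $A\subseteq B$ with \textbf{radius} $\rho>0$ and payoffs $h=(h^t)_t$ is a sequence with $y^1\in\rho\Delta(A)$ and $y^{t+1}=\Pi_{\rho\Delta(A)}[y^t+\eta_th^t]$. We write $y_+$ for the shifted sequence $(y^{t+1})_t$.
\end{definition}

By the optimality conditions for the projection, there is a unique number $\lambda_t$ such that
\begin{equation}\label{eq:proj}
y^{t+1}=\big(y^t+\eta_t(h^t-\lambda_t\ones)\big)^+=y^t+\eta_t(h^t-\lambda_t\ones+\mu^t),
\end{equation}
where $\mu^t\ge0$ and $\ip{\mu^t}{y^{t+1}}=0$. We call $\bar\lambda=\frac1T\sum_t\lambda_t$ the \textbf{level} of the learner.

For radius $1$, bounded payoffs and admissible step sizes, the level is the average utility up to $o(1)$. To see this, take the inner product of \eqref{eq:proj} with $y^{t+1}$ and apply \eqref{eq:abel} to $\|y^t\|^2$. The level has the advantage that our results about it hold for unbounded payoffs as well.

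\begin{theorem}\label{thm:hindsight}
For each non-empty $A\subseteq B$ there is a finite set $\W(A)$ of \textbf{plans} $(w,n)$, with $w\in\Delta(A)^T$ and $n\ge0$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\W(A')\subseteq\W(A)$ whenever $A'\subseteq A$;
\item for each $b\in A$, the plan that always bids $b$ and has $n=0$ belongs to $\W(A)$;
\item every learner on $A$, with any radius $\rho$ and any payoffs $h$, satisfies $|\bar\lambda-V_A(h,\rho)|\le\rho\alpha$, where
\[
V_A(h,\rho)=\max_{(w,n)\in\W(A)}\big\{\av{w}{h}-\rho n\big\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $u\in\mathbb R^A$, define
\[
\Phi(u)=\max_{\emptyset\ne S\subseteq A}\frac{\sum_{b\in S}u(b)-\rho}{|S|},\qquad
\Psi_t(z)=\max\big\{z+\eta_th^t,\ \Phi(z+\eta_th^t)\ones\big\},
\]
where the second maximum is coordinatewise. The number $\Phi(u)$ is the unique $\theta$ with $\sum_b(u(b)-\theta)^+=\rho$. Indeed, this $\theta$ satisfies $\sum_{b\in S}(u(b)-\theta)\le\rho$ for every $S$, with equality for $S=\{b:u(b)>\theta\}$. The map $\Psi_t$ is monotone and commutes with adding a multiple of $\ones$.

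Fix a starting time $s$. For $t\ge s$, put $\Lambda^t=\sum_{r=s}^{t-1}\eta_r\lambda_r$ and $\tilde z^t=y^t+\Lambda^t\ones$. By \eqref{eq:proj}, we have $\tilde z^{t+1}=\max\{\tilde z^t+\eta_th^t,\Lambda^{t+1}\ones\}$, and the coordinates of this vector exceed $\Lambda^{t+1}$ by a total of $\rho$. Hence $\tilde z^{t+1}=\Psi_t(\tilde z^t)$.

Now run the same recursion from $z^s=0$, and let $Z_s=\max_b z^{T+1}(b)$. The inequalities $z^t\le\tilde z^t\le z^t+\rho\ones$ hold at time $s$, and $\Psi_t$ preserves them. Also, $\max_b\tilde z^{T+1}(b)$ lies between $\Lambda^{T+1}$ and $\Lambda^{T+1}+\rho$. Therefore
\[
\Big|Z_s-\sum_{t=s}^T\eta_t\lambda_t\Big|\le\rho .
\]
By \eqref{eq:layers}, the quantity $V=\frac1T\sum_s\nu_sZ_s$ is within $\rho\alpha$ of $\bar\lambda$.

It remains to write $V$ in the required form. By induction on $t$, each $z^t(b)$ is the maximum of a finite list of expressions
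\[
\sum_{r=s}^{t-1}\eta_r\ip{w^r}{h^r}-\rho n,\qquad w^r\in\Delta(A),\quad n\ge0,
\]
and the list depends on neither $h$ nor $\rho$. For the inductive step, adding $\eta_th^t(b)$ appends the point mass on $b$ to each expression. An average of maxima over $S$ is the maximum of the averages obtained by choosing one expression for each element of $S$. Subtracting $\rho/|S|$ increases $n$.

Thus $V$ is a maximum over choices of one expression $(w_s,n_s)$ for each $Z_s$. Such a choice has value $\av wh-\rho n$, where
\[
w^r=\sum_{s\le r}\nu_s\eta_rw_s^r,\qquad n=\frac1T\sum_s\nu_sn_s .
\]
Since $\sum_{s\le r}\nu_s\eta_r=1$, each $w^r$ lies in $\Delta(A)$. Let $\W(A)$ be the set of these pairs. Enlarging $A$ only adds expressions, which gives (a). Always taking the first branch of $\Psi_t$ at coordinate $b$ gives (b).
\end{proof}

Our second tool relates the strategies of two learners to their levels.

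\begin{lemma}\label{lem:two}
Let $y,y'$ be learners on $A$ with radii $\rho,\rho'\le1$, payoffs $h,h'$ and levels $\bar\lambda,\bar\lambda'$. Then
\[
\av{y_+-y'_+}{h-h'}\ \ge\ (\rho-\rho')(\bar\lambda-\bar\lambda')-\alpha .
\]
\end{lemma}

\begin{proof}
Let $d^t=y^t-y'^t$. Complementarity in \eqref{eq:proj} gives $\ip{d^{t+1}}{\mu^t-\mu'^t}\le0$. Consequently,
\[
\frac{\|d^{t+1}\|^2-\|d^t\|^2}{2\eta_t}\le\frac{\ip{d^{t+1}}{d^{t+1}-d^t}}{\eta_t}\le\ip{d^{t+1}}{h^t-h'^t}-(\rho-\rho')(\lambda_t-\lambda_t').
\]
Average over $t$ and apply \eqref{eq:abel}, using $\|d^t\|^2\le2$.
\end{proof}

For an actual buyer we need a version that uses the strategy he plays, rather than the next one, and that allows for noise. It is proved in Appendix \ref{app:noise}.

\begin{lemma}\label{lem:real}
Assume $\bar\eta\le1$. Let $x$ be the strategies of a type $v$, with gradients $g$. Let $\bar\lambda_*$ be the level of $x$ as a learner with radius $1$ and payoffs $g+\xi$. There is a random variable $\mathcal E_v\ge0$ with $\E\,\mathcal E_v=O(\err)$ such that
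\[
\av{x-y_+}{g-h}\ \ge\ (1-\rho)(\bar\lambda_*-\bar\lambda)-\mathcal E_v
\]
simultaneously for all learners $y$ on $B(v)$ with radius $\rho\le2$, payoffs $h$ and level $\bar\lambda$. In particular, $h$ may be chosen in hindsight.
\end{lemma}

\section{The Revenue Bound via Hindsight Menus}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Suppose the buyers run OGA and are unrestricted or conservative. In every environment, every strategy of the seller satisfies
\[
\Rev_T\ \le\ 4\cdot\OPT+O\Big(\sum_i\err_i^{1/4}\Big),
\]
where the implied constant is absolute. With admissible step sizes, $\Rev_T\le4\cdot\OPT+o(1)$.
\end{theorem}

We fix a realisation of the entire interaction, so that all $a_i^t$, $p_i^t$ and $\bar x_i^t$ are known. From it we build a truthful mechanism for a single round.

\subsection{From schedules to mechanisms}

\begin{definition}
A \textbf{schedule} for buyer $i$ assigns to each type $v$ a sequence $w_v\in\Delta(B_i)^T$ and a payment $\pi_v\ge0$, such that
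\[
\av{w_v}{v(a_i)}-\pi_v\ \ge\ \max\big\{0,\ \av{w_{v'}}{v(a_i)}-\pi_{v'}\big\}\qquad\text{whenever }B_i(v')\subseteq B_i(v).
\]
It is \textbf{within capacity} if $\sum_vq_i(v)w_v^t(b)\le\bar x_i^t(b)$ for all $t$ and all $b\ne0$. Let $\LP_i$ be the maximum of $\sum_vq_i(v)\pi_v$ over schedules within capacity.
\end{definition}

This is a bounded linear program. It is feasible, as the \emph{null schedule} that always bids $0$ and pays nothing is within capacity.

\begin{lemma}\label{lem:glue}
$\sum_i\LP_i\le\OPT$.
\end{lemma}

\begin{proof}
Take an optimal schedule for each buyer, and consider the following mechanism. Draw $t$ uniformly from $\{1,\dots,T\}$. Independently for each buyer $i$, with report $v_i$, draw a bid from $w_{v_i}^t$. If it is not null, call the buyer active. Otherwise call him passive, and redraw his bid with probabilities proportional to
\[
\bar x_i^t(b)-\mathbb I[b\ne0]\sum_vq_i(v)w_v^t(b).
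\]
These numbers are non-negative, and they sum to the probability that a truthful buyer is passive given $t$. Hence, given $t$, the final bids of truthful buyers are independent with laws $\bar x_i^t$.

Run the seller's auction of round $t$ on the final bids. Active buyers keep their outcomes, and passive buyers receive $\varnothing$. This is feasible by downward closure. Buyer $i$ pays $\pi_{v_i}$.

When the others are truthful, type $v$ obtains $\av{w_{v'}}{v(a_i)}-\pi_{v'}$ by reporting $v'$. For unrestricted buyers, the mechanism is therefore incentive compatible and individually rational. For conservative buyers, it is individually rational and no type gains by under-reporting, which also limits its revenue to $\OPT$ (Appendix \ref{app:down}).
\end{proof}

Fix a buyer for the rest of the section. Linear programming duality provides multipliers for the capacity constraints, which we call \textbf{tolls}. They are vectors $\kappa^t\ge0$ with $\kappa^t(0)=0$, such that \emph{every} schedule, within capacity or not, satisfies
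\begin{equation}\label{eq:dual}
\sum_vq(v)\big(\pi_v-\av{w_v}{\kappa}\big)\ \le\ \LP-\av{\bar x}{\kappa}.
\end{equation}
The null schedule shows that the right-hand side is non-negative.

\subsection{A chain of fictitious learners}

Fix a type $v$, with strategies $x$, gradients $g$ and bid set $A=B(v)$. Let $m\ge2$ be an integer, $\delta=1/m$ and $C=\{\delta,2\delta,\dots,1-\delta\}$. For $c\in C\cup\{1\}$, define
\[
f=p-2\kappa,\qquad g_c=g+(1-c)f=v(a)-cp-2(1-c)\kappa,\qquad V_c=V_A(g_c,c^2).
\]
As $c$ decreases from $1$, the prices are phased out, the tolls are phased in and the simplex shrinks.

\begin{lemma}\label{lem:chain}
If $\bar\eta\le1$, then
\[
\av xf\le\sum_{c\in C}(2c+\delta)(V_c-V_{c+\delta})+O(\delta+m^2\alpha+m\mathcal E_v).
\]
\end{lemma}

\begin{proof}
For $c\in C$, let $y_c$ be any learner on $A$ with radius $c^2$ and payoffs $g_c$. Let $\bar\lambda_c$ be its level, and put $Q_c=\av{(y_c)_+}{f}$. For $c=1$, put $\bar\lambda_1=\bar\lambda_*$ and $Q_1=\av xf$.

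We have $g_{c+\delta}-g_c=-\delta f$ and $(c+\delta)^2-c^2=\delta(2c+\delta)$. So Lemma \ref{lem:two} gives
\begin{equation}\label{eq:link}
Q_{c+\delta}-Q_c\le(2c+\delta)(\bar\lambda_c-\bar\lambda_{c+\delta})+m\alpha\qquad\text{for }c<1-\delta .
\end{equation}
For $c=1-\delta$, Lemma \ref{lem:real} gives the same inequality with $m\mathcal E_v$ in place of $m\alpha$. For $c\in C$, Theorem \ref{thm:hindsight} gives $|\bar\lambda_c-V_c|\le\alpha$.

We also need a lower bound on $\bar\lambda_1$. Apply Lemma \ref{lem:real} to a learner with payoffs $g$ and radius $1+\delta$. The left-hand side of that lemma vanishes, so
\[
\bar\lambda_1\ge V_A(g,1+\delta)-2\alpha-m\mathcal E_v .
\]
The null plan shows that $V_1\ge0$. A plan attaining $V_1$ thus has $n\le\av wg\le1$, and hence $V_A(g,1+\delta)\ge V_1-\delta$.

Now sum the inequalities \eqref{eq:link} over $c\in C$ and substitute these bounds. The remaining term $Q_\delta$ is at most $\delta^2$, since $f\le\ones$ and $y_\delta$ has mass $\delta^2$.
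\end{proof}

We next put prices on the plans. In the \textbf{hindsight menu} with parameter $c$, the plan $(w,n)$ costs
\[
\av{w}{cp+2(1-c)\kappa}+c^2n .
\]
This price does not depend on the buyer's type. If type $v$ buys his favourite plan in $\W(B(v))$, his utility is exactly $V_c$. Write $(w_{v,c},n_{v,c})$ for that plan and $\pi_{v,c}$ for its price. By Theorem \ref{thm:hindsight}(a) and (b), the family $(w_{v,c},\pi_{v,c})_v$ is a schedule for each $c$.

\begin{lemma}\label{lem:price}
For each $c\in C$,
\[
(2c+\delta)(V_c-V_{c+\delta})\le4\delta\big(\pi_{v,c}-\av{w_{v,c}}{\kappa}\big)+\frac{5\delta^2}{c}.
\]
\end{lemma}

\begin{proof}
Write $(w,n,\pi)$ for $(w_{v,c},n_{v,c},\pi_{v,c})$. The plan $(w,n)$ is also a candidate in the maximum that defines $V_{c+\delta}$. Hence $V_c-V_{c+\delta}\le\delta\av wf+\delta(2c+\delta)n$. It now suffices to compare the expressions
\begin{align*}
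(2c+\delta)\big(\av wf+(2c+\delta)n\big)&=(2c+\delta)\av wp-(4c+2\delta)\av w\kappa+(2c+\delta)^2n,\\
4\big(\pi-\av w\kappa\big)&=4c\av wp+(4-8c)\av w\kappa+4c^2n .
\end{align*}
Prices and tolls are non-negative, and $\delta\le c\le1$. So each of the first two terms in the upper line is at most the term below it. The last terms differ by at most $5c\delta n$. Finally, $V_c\ge0$ implies $c^2n\le\pi\le1$, so this difference is at most $5\delta/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
A buyer with $\err\ge1$ pays at most $1$ per round, which is covered by the error term. For any other buyer, take $m=\lceil\err^{-1/3}\rceil$. Combine Lemmas \ref{lem:chain} and \ref{lem:price}, using $\sum_{c\in C}\delta^2/c\le\delta(1+\ln m)$. Average over types, and apply \eqref{eq:dual} to the schedule of each menu. Since $\delta|C|\le1$, we obtain
\begin{equation}\label{eq:final}
\av{\bar x}{p}\ \le\ 2\av{\bar x}{\kappa}+4\big(\LP-\av{\bar x}{\kappa}\big)+O\Big(\frac{\ln m}{m}+m^2\alpha+m\sum_vq(v)\mathcal E_v\Big).
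\end{equation}
The first two terms sum to at most $4\,\LP$. The last has expectation $O(\ln m/m+m^2\,\err)=O(\err^{1/4})$. Sum over the buyers, apply Lemma \ref{lem:glue} to each realisation, and take expectations.
\end{proof}

\begin{remark}[Bandit feedback]
Suppose a buyer observes only his own outcome $\omega$ and his payment. Let each type $v$ explore uniformly in $B(v)$ with probability $\gamma\le1/2$, and let $\bar x^t$ now denote the law of the bid $b$ actually made. For each type $v$, estimate coordinate $b$ of the gradient by $(v(\omega)-\textnormal{payment})/\bar x^t(b)$, and all other coordinates by zero. This estimate is unbiased, with $\sigma^2\le|B|^2/(\gamma\min_vq(v))$.

Exploration adds at most $\gamma$ to the payment. Since $\sum_vq(v)x_v^t\le2\bar x^t$, the first term on the right of \eqref{eq:final} is replaced by $4\av{\bar x}\kappa$, and the first two terms still sum to at most $4\,\LP$. So the bound $4\cdot\OPT+o(1)$ persists if $\gamma\to0$ slowly enough.
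\end{remark}

\section{Tightness of the Factor Four}\label{sec:lower}

We now work in the model of \cite{BMSW}, with one buyer and one item. Bids carry increasing labels in $[0,1]$. In every round, the allocation probability and the payment must be non-decreasing in the label. The payment may not exceed the label times the allocation probability. A buyer who \emph{never overbids} uses only the labels that are at most his value.\footnote{As in \cite{AZL}, this is a restriction on the buyer. We do not claim that overbidding is dominated in our auctions.}

\begin{theorem}\label{thm:lower}
For every $\gamma>0$ there are a value distribution with $\OPT>0$ and a finite set of labelled bids with the following property. For any admissible step sizes, some non-adaptive sequence of auctions in this model earns
\[
\Rev_T\ge(4-\gamma)\cdot\OPT-o(1).
\]
This holds for all initial strategies, whether the buyer is unrestricted or never overbids.
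\end{theorem}

In our construction, each bid passes through a life cycle. Its allocation first improves at no extra charge, so that it accumulates probability. It then becomes very expensive, and the buyer pays while that probability drains away. Staggering the cycles of many bids produces a travelling wave.

\subsection{Certifying payments}

We describe the auctions in continuous time $\tau\ge0$. Let $\tau_t=\sum_{s<t}\eta_s$. In round $t$, the seller uses the average of the allocations and payments over $[\tau_t,\tau_{t+1}]$. The constraints of the model are preserved under averaging. The next lemma bounds the payment without requiring us to solve for the buyer's trajectory.

\begin{lemma}\label{lem:track}
Let $g(\tau),p(\tau)\in\mathbb R^A$ be bounded and measurable, with round averages $g^t,p^t$. Suppose there are $\varepsilon>0$, a Lipschitz curve $y(\tau)\in\Delta(A)$, and a bounded measurable periodic function $F$ with mean $P$, such that for almost every $\tau$,
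\begin{equation}\label{eq:certificate}
\ip{x-y(\tau)}{g(\tau)-\dot y(\tau)}\le\varepsilon\big(\ip{x}{p(\tau)}-F(\tau)\big)\qquad\forall\,x\in\Delta(A).
\end{equation}
Then OGA on $A$ with gradients $g^t$ and admissible step sizes satisfies $\E\av xp\ge P-o(1)$.
\end{lemma}

\begin{proof}
Put $\phi_t=\E\|x^t-y(\tau_{t})\|^2\in[0,2]$. Projection is non-expansive, the noise has mean zero, and $y$ is Lipschitz. Hence
\begin{align*}
\phi_{t+1}&\le\E\Big\|x^t-y(\tau_t)+\int_{\tau_t}^{\tau_{t+1}}(g-\dot y)\,d\tau\Big\|^2+\eta_t^2\sigma^2\\
&\le\phi_t+2\,\E\int_{\tau_t}^{\tau_{t+1}}\ip{x^t-y}{g-\dot y}\,d\tau+O(\eta_t^2).
\end{align*}
Apply \eqref{eq:certificate} and divide by $2\varepsilon\eta_t$ to get
\[
\E\ip{x^t}{p^t}\ge P+\frac1{\eta_t}\int_{\tau_t}^{\tau_{t+1}}(F-P)\,d\tau+\frac{\phi_{t+1}-\phi_t}{2\varepsilon\eta_t}-O(\eta_t/\varepsilon).
\]
The function $F-P$ has a bounded primitive. By \eqref{eq:abel}, both middle terms therefore average to $o(1)$.
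\end{proof}

\subsection{The wave}

The next lemma designs the life cycle. At \emph{age} $z\in\mathbb R$, a bid has allocation $a_0(z)$ and price $p_0(z)=\mathbb I[z\ge0]$. The function $Y_\ell$ describes, up to scale, the probability that type $\ell$ places on it.

\begin{lemma}\label{lem:wave}
For every $\gamma>0$ there exist an integer $L\ge2$, a number $\zeta>0$, a non-decreasing function $a_0:\mathbb R\to[0,1]$, and values $0<v_1<\dots<v_{L-1}\le1/2$ with probabilities $q_\ell$, as follows. For each $\ell$ there are $\varepsilon_\ell>0$ and a continuous, compactly supported function $Y_\ell\ge0$, linear between consecutive integers, such that:
\begin{enumerate}[label=(\alph*)]
\item $\zeta v_\ell\int Y_\ell=1$;
\item $v_\ell(a_0-\ell/L-Y_\ell')\le(1+\varepsilon_\ell)p_0$ almost everywhere, with equality where $Y_\ell>0$;
\item $\sum_\ell q_\ell P_\ell>(4-\gamma)\OPT_0$, where $P_\ell=\zeta v_\ell\int_0^\infty Y_\ell$ and $\OPT_0$ is the optimal revenue for this distribution.
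\end{enumerate}
\end{lemma}

\begin{proof}
Fix $L\ge2$, a rational $\theta\in(0,1)$ and $\varepsilon>0$. Let $M\to\infty$ along integers for which $R_k=M\theta^k$ is an integer for $0\le k<L$. Set
\[
a_0(z)=\frac{|\{k:z\ge-R_k\}|}{L},\qquad H_\ell=\frac1L\sum_{k=\ell}^{L-1}R_k,\qquad I_\ell=\frac1{2L}\sum_{k=\ell}^{L-1}R_k^2,
\]
\[
\zeta=M^{-3/2},\qquad D_\ell=\Big\lfloor\frac{H_\ell}{(1+\varepsilon)\zeta I_\ell}\Big\rfloor,\qquad v_\ell=\frac1{\zeta(I_\ell+H_\ell D_\ell/2)} .
\]
Define
\[
Y_\ell(z)=\frac1L\sum_{k=\ell}^{L-1}(z+R_k)^+\quad(z\le0),\qquad Y_\ell(z)=H_\ell\Big(1-\frac z{D_\ell}\Big)^+\quad(z\ge0).
\]
The two pieces have areas $I_\ell$ and $H_\ell D_\ell/2$, which proves (a).

We have $H_\ell=\Theta(M)$, $I_\ell=\Theta(M^2)$ and $D_\ell=\Theta(M^{1/2})$. Thus $v_\ell\sim1/(\zeta I_\ell)\to0$ and $v_\ell H_\ell/D_\ell\to1+\varepsilon$. For large $M$, the values are increasing in $\ell$ and at most $1/2$. Define $\varepsilon_\ell$ by
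\[
1+\varepsilon_\ell=v_\ell\big(1-\ell/L+H_\ell/D_\ell\big).
\]
It tends to $\varepsilon$, so it is positive for large $M$.

To check (b), consider four ranges. For $z<-R_\ell$, we have $a_0\le\ell/L$ and $Y_\ell'=0$. For $-R_\ell<z<0$, we have $Y_\ell'=a_0-\ell/L$. For $0<z<D_\ell$, equality holds by the definition of $\varepsilon_\ell$. For $z>D_\ell$, the left-hand side is at most $v_\ell<1$.

For (c), choose $q_\ell=R_\ell^2/(2LI_1)$, so that $\Pr[v\ge v_\ell]=I_\ell/I_1$. Then
\[
\OPT_0\sim\frac1{\zeta I_1},\qquad P_\ell=\frac{\zeta v_\ell H_\ell D_\ell}2\sim\frac{H_\ell^2}{2(1+\varepsilon)\zeta I_\ell^2}.
\]
Summing the geometric series, we find that as $M\to\infty$,
\[
\frac{\sum_\ell q_\ell P_\ell}{\OPT_0}\ \longrightarrow\ \frac1{(1+\varepsilon)L}\sum_{\ell=1}^{L-1}\Big(\frac{R_\ell\sum_{k\ge\ell}R_k}{\sum_{k\ge\ell}R_k^2}\Big)^2=\frac1{(1+\varepsilon)L}\sum_{j=1}^{L-1}\Big(\frac{1+\theta}{1+\theta^j}\Big)^2 .
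\]
As $L\to\infty$, this tends to $(1+\theta)^2/(1+\varepsilon)$. It suffices to choose $\theta$ close to $1$ and $\varepsilon$ small, then $L$ large, and finally $M$ large.
\end{proof}

A single wave charges far more than the buyer's value, so it requires him to overbid. To avoid this, we stack many small waves on top of one another.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take the objects of Lemma \ref{lem:wave}. Put $G_0=\lceil4/v_1\rceil+1$, choose an integer $G>G_0$, and choose $0<\beta\le\min\{v_1/(2L),1/G\}$. For $G_0\le r\le G$, let
\[
s_r=\frac{\beta^{G-r}}G,\qquad\bar p_r=\sum_{G_0\le r'<r}s_{r'}\le2\beta s_r .
\]

\emph{Values.} Type $(r,\ell)$ has value $Gs_rv_\ell$ and probability $Zq_\ell/s_r$, where $Z$ is a normalising constant. The values are ordered first by $r$ and then by $\ell$. Posting the price $Gs_rv_\ell$ sells with probability at most $(Z/s_r)(\sum_{k\ge\ell}q_k+2\beta)$. Hence
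\begin{equation}\label{eq:opt-stack}
\OPT\le ZG(\OPT_0+\beta).
\end{equation}

\emph{Auctions.} For each $r$ there is a \emph{band} of bids $j=1,2,\dots$, with distinct increasing labels in $[Gs_rv_1/2,\,Gs_rv_1]$. When bid $j$ of this band has age $z_j$, its allocation and payment are
\[
\frac{r-1+a_0(z_j)}G\qquad\text{and}\qquad\bar p_r+s_rp_0(z_j).
\]
The band repeats a period consisting of a \emph{sweep} of duration $J\zeta/s_r$, for a large integer $J$, and a \emph{pause} of duration $1$. At time $\tau'$ into a sweep, $z_j=j-j_0+s_r\tau'/\zeta$. During a pause, the ages stay fixed. Choose $j_0$ and the number of bids so large that the supports of all the $Y_\ell$ always lie between the smallest and largest ages.

Allocations and payments are non-decreasing within each band and across bands. A payment in band $r$ is at most $2s_r\le(r-1)s_rv_1/2$, which is at most the allocation times the label. So the auctions belong to the model. Type $(r,\ell)$ can use all of band $r$ without overbidding.

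\emph{Payments.} Fix a type $(r,\ell)$. During a sweep of band $r$, let $y_j=\zeta v_\ell Y_\ell(z_j)$ on that band, and let $y_j=0$ elsewhere. Since $Y_\ell$ is linear between integers, the sum of its integer translates is constant and equals $\int Y_\ell$. By Lemma \ref{lem:wave}(a), $y$ is thus a probability vector. Put $f_j=s_rp_0(z_j)$ on band $r$ and $f_j=0$ elsewhere, so that $0\le f\le p$. Finally, put
\[
\lambda=s_rv_\ell(r-1+\ell/L)-\bar p_r .
\]
We claim that almost everywhere during a sweep, every bid $j$ satisfies
\begin{equation}\label{eq:pointwise}
g_j-\dot y_j-\lambda\le\varepsilon_\ell f_j,\qquad\text{with equality if }y_j>0 .
\end{equation}
\begin{itemize}
\item On band $r$, the left-hand side equals $s_r[v_\ell(a_0-\ell/L-Y_\ell')-p_0]$, so Lemma \ref{lem:wave}(b) applies.
\item The null bid and the lower bands have $g_j\le s_rv_\ell(r-1)\le\lambda$, because $\bar p_r\le s_rv_1/L$. In particular, $\lambda\ge0$.
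\item Band $r+1$ has $g_j\le s_rv_\ell(r+1)-\bar p_r-s_r\le\lambda$, because $v_\ell\le1/2$.
\item The higher bands charge at least $s_{r+1}\ge Gs_r$, so they have $g_j\le0\le\lambda$.
\end{itemize}
Taking the inner product of \eqref{eq:pointwise} with $x$ and with $y$ gives \eqref{eq:certificate}, with $\varepsilon=\varepsilon_\ell$ and $F=\ip yf$. The mean of $F$ over a sweep is $s_rP_\ell$.

During a pause, move $y$ linearly back to its position at the start of the sweep. The left-hand side of \eqref{eq:certificate} is then at most $4$, so we may take $F=-4/\varepsilon_\ell$. The mean of $F$ over a whole period tends to $s_rP_\ell$ as $J\to\infty$.

Apply Lemma \ref{lem:track} to each type. By taking $J$ large, the seller can guarantee a limiting revenue arbitrarily close to $Z(G-G_0+1)\sum_\ell q_\ell P_\ell$. By \eqref{eq:opt-stack} and Lemma \ref{lem:wave}(c), this exceeds $(4-\gamma)\OPT$ when $G$ is large and $\beta$ is small.
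\end{proof}

\subsection{The role of a common step size}

The assumption that a buyer's types share their step sizes cannot simply be dropped. For one buyer, the loss from relaxing it is logarithmic. The proof is in Appendix \ref{app:spread}.

\begin{proposition}\label{prop:spread}
Consider one unrestricted or conservative buyer whose type $v$ uses step sizes $\eta_t/\rho_v$, where $(\eta_t)$ is admissible and $1\le\rho_v\le\Gamma$. Then $\Rev_T\le(4+2\ln\Gamma)\cdot\OPT+o(1)$. Conversely, there are single-item instances with an unrestricted buyer in which the seller earns $\Omega(\log\Gamma)\cdot\OPT-o(1)$.
\end{proposition}

For example, suppose the buyer uses a constant step size $\eta$, but updates a type only in the rounds in which it is drawn. This is OGA with step size $q(v)\eta$ and an unbiased gradient estimate. So the proposition applies with $\Gamma=\max_vq(v)/\min_vq(v)$.

\section{Conclusions \& Open Problems}

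Gradient ascent lies strictly between the mean-based algorithms and the algorithms designed to resist manipulation. A seller can exploit it, and the worst-case factor is exactly four, regardless of the number of buyers and items.

Several questions remain. The first concerns fixed auction formats. Our lower bound uses randomised allocations and many bids, and the right constant may be smaller for first-price auctions with varying reserves. Second, Proposition \ref{prop:spread} treats only one buyer, and we do not know the exact dependence on $\Gamma$. Third, our results bound revenue only from above. They do not settle whether OGA converges in Bayesian first-price auctions, which \cite{AZL} also ask. The convexity in Theorem \ref{thm:hindsight} provides an envelope formula for the learners' utilities away from equilibrium, which may help with that question.

\begin{thebibliography}{99}\small
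\bibitem{Ahunbay} M.~\c{S}. Ahunbay. First-order (coarse) correlated equilibria in non-concave games. arXiv:2403.18174, 2024.
\bibitem{AB} M.~\c{S}. Ahunbay and M. Bichler. Semicoarse correlated equilibria and LP-based guarantees for gradient dynamics in normal-form games. \emph{EC}, 2025.
\bibitem{AZL} M.~\c{S}. Ahunbay, W. Zheng and T. Lin. Gradient dynamics in first-price auctions: Iterative strategy elimination via cubic potentials. arXiv:2606.05108, 2026.
\bibitem{Alaei} S. Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. \emph{FOCS}, 2011.
\bibitem{ACMMSS} E.~R. Arunachaleswaran, N. Collina, Y. Mansour, M. Mohri, J. Schneider and B. Sivan. Swap regret and correlated equilibria beyond normal-form games. \emph{EC}, 2025.
\bibitem{BMSW} M. Braverman, J. Mao, J. Schneider and S.~M. Weinberg. Selling to a no-regret buyer. \emph{EC}, 2018.
\bibitem{BDBAPS} J. B\"urgermeister, J. Durmann, M. Bichler, M.~\c{S}. Ahunbay, B. Pradelski and M. Scarsini. Simultaneous gradient learning in first-price auctions. arXiv:2610.38487, 2026.
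\bibitem{CWWZ} L. Cai, S.~M. Weinberg, E. Wildenhain and S. Zhang. Selling to multiple no-regret buyers. arXiv:2307.04175, 2023.
\bibitem{CDLWZ} Y. Cai, C. Daskalakis, H. Luo, C.-Y. Wei and W. Zheng. Proximal regret and proximal correlated equilibria. Preprint, 2025.
\bibitem{CDW} Y. Cai, N.~R. Devanur and S.~M. Weinberg. A duality based unified approach to Bayesian mechanism design. \emph{STOC}, 2016.
\bibitem{CLWZ} Y. Cai, H. Luo, C.-Y. Wei and W. Zheng. Is online linear optimization sufficient for strategic robustness? arXiv:2602.12253, 2026.
\bibitem{CFLW} N. Collina, E.~J. Fullerton, J. Liu and S.~M. Weinberg. Non-manipulability and approachability beyond two-player games. arXiv:2611.33562, 2026.
\bibitem{CT} M.~G. Crandall and L. Tartar. Some relations between nonexpansive and order preserving mappings. \emph{Proc. Amer. Math. Soc.}, 78, 1980.
\bibitem{DW} C. Daskalakis and S.~M. Weinberg. Symmetries and optimal multi-dimensional mechanism design. \emph{EC}, 2012.
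\bibitem{DSS} Y. Deng, J. Schneider and B. Sivan. Strategizing against no-regret learners. \emph{NeurIPS}, 2019.
\bibitem{Elkind} E. Elkind. Designing and learning optimal finite support auctions. \emph{SODA}, 2007.
\bibitem{FST} G. Fikioris, B. Sivan and \'E. Tardos. Learning vs.\ optimizing bidders in budgeted auctions. arXiv:2604.08517, 2026.
\bibitem{HL} J.~D. Hartline and B. Lucier. Bayesian algorithmic mechanism design. \emph{STOC}, 2010.
\bibitem{HWC} M. Held, P. Wolfe and H.~P. Crowder. Validation of subgradient optimization. \emph{Mathematical Programming}, 6, 1974.
\bibitem{KSS} R. Kumar, J. Schneider and B. Sivan. Strategically-robust learning algorithms for bidding in first-price auctions. arXiv:2402.07363, 2024.
\bibitem{MMSS} Y. Mansour, M. Mohri, J. Schneider and B. Sivan. Strategizing against learners in Bayesian games. \emph{COLT}, 2022.
\bibitem{Moore} J. Moore. Global incentive constraints in auction design. \emph{Econometrica}, 52, 1984.
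\bibitem{Myerson} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6, 1981.
\bibitem{Zhao} J. Zhao. From no-regret to strategically robust learning in repeated auctions. arXiv:2601.03853, 2026.
\bibitem{Zinkevich} M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. \emph{ICML}, 2003.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma \ref{lem:real}}\label{app:noise}

Write $\hat g=g+\xi$ and $K=|B|$. Let $\lambda_{*t}$ and $\lambda_t$ be the thresholds of $x$ and $y$ in \eqref{eq:proj}. The update of $x$ preserves total mass, so $|\lambda_{*t}|\le\|\hat g^t\|_\infty$. Put
\[
d^t=x^t-y^t,\qquad e^t=x^t-y^{t+1},\qquad u^t=y^{t+1}-y^t .
\]
Since $y^{t+1}\ge0$ and taking positive parts is non-expansive,
\begin{align*}
\|d^{t+1}\|^2&\le\|e^t+\eta_t(\hat g^t-\lambda_{*t}\ones)\|^2\\
&\le\|e^t\|^2+2\eta_t\big(\ip{e^t}{\hat g^t}-(1-\rho)\lambda_{*t}\big)+4K\eta_t^2\|\hat g^t\|_\infty^2 .
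\end{align*}
The multiplier $\mu^t$ of $y$ satisfies $\ip{e^t}{\mu^t}=\ip{x^t}{\mu^t}\ge0$. Hence
\[
\|e^t\|^2=\|d^t\|^2-2\ip{e^t}{u^t}-\|u^t\|^2\le\|d^t\|^2-2\eta_t\big(\ip{e^t}{h^t}-(1-\rho)\lambda_t\big)-\|u^t\|^2 .
\]
Combining the two bounds gives
\begin{align}
\ip{e^t}{g^t-h^t}\ \ge\ {}&(1-\rho)(\lambda_{*t}-\lambda_t)+\frac{\|d^{t+1}\|^2-\|d^t\|^2}{2\eta_t}-2K\eta_t\|\hat g^t\|_\infty^2\nonumber\\
&-\ip{x^t}{\xi^t}+\Big[\ip{y^{t+1}}{\xi^t}+\frac{\|u^t\|^2}{2\eta_t}\Big].\label{eq:noisy}
\end{align}

The learner $y$ may depend on future noise, so we bound the bracket pathwise. Split time into consecutive blocks of length $k=\min\{T,\lceil\bar\eta^{-2/3}\rceil\}$, the last of which may be shorter. Let $S^t$ be the sum of the noise vectors in the block of $t$ strictly before $t$. For a block $\mathcal I$ ending at time $r$, let $S_{\mathcal I}$ be its total noise. Summation by parts and Young's inequality give
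\[
\sum_{t\in\mathcal I}\ip{y^{t+1}}{\xi^t}=\ip{y^{r+1}}{S_{\mathcal I}}-\sum_{t\in\mathcal I}\ip{u^t}{S^t}\ge-2\|S_{\mathcal I}\|-\sum_{t\in\mathcal I}\Big(\frac{\|u^t\|^2}{2\eta_t}+\frac{\eta_t\|S^t\|^2}2\Big).
\]
Now average \eqref{eq:noisy} over $t$, and apply \eqref{eq:abel} with $\|d^t\|^2\le5$. This proves the inequality of the lemma, with
\[
\mathcal E_v=\frac52\alpha+\frac1T\Big(2K\sum_t\eta_t\|\hat g^t\|_\infty^2+\Big|\sum_t\ip{x^t}{\xi^t}\Big|+2\sum_{\mathcal I}\|S_{\mathcal I}\|+\frac12\sum_t\eta_t\|S^t\|^2\Big).
\]
This quantity does not depend on $y$, $h$ or $\rho$. Martingale increments are orthogonal, so
\[
\E\,\mathcal E_v=O\big(\alpha+K(1+\sigma^2)\bar\eta+\sigma k^{-1/2}+\sigma^2k\bar\eta\big).
\]
Finally, $k\bar\eta\le2\bar\eta^{1/3}$ and $k^{-1/2}\le\bar\eta^{1/3}+T^{-1/2}$. Also $T^{-1/2}\le\sqrt{\alpha\bar\eta}\le\alpha+\bar\eta$. Thus $\E\,\mathcal E_v=O(\err)$. \qed

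\subsection{Downward Incentive Constraints Suffice}\label{app:down}

Consider a single-parameter environment, and an interim individually rational mechanism in which no type gains by under-reporting. We show that its revenue is at most $\OPT$.

We use Myerson's theory for finite supports \cite{Myerson,Elkind,CDW}. For a buyer with values $v_1<v_2<\cdots$, the ironed virtual values satisfy $\bar\varphi_k\le v_k$. Every non-decreasing sequence $X_k\ge0$ satisfies
\begin{equation}\label{eq:myerson}
\sum_kq(v_k)\Big(v_kX_k-\sum_{j<k}(v_{j+1}-v_j)X_j\Big)\le\sum_kq(v_k)\bar\varphi_kX_k .
\end{equation}
Moreover, $\OPT$ is the largest expected ironed virtual welfare of a feasible allocation rule.

Let $A_k$ and $U_k$ be the interim allocation and utility of type $v_k$, and let $X_k=\max_{j\le k}A_j$. We claim that
\[
U_k\ge\sum_{j<k}(v_{j+1}-v_j)X_j .
\]
For $k=1$, this is individual rationality. For $k>1$, choose $j<k$ with $A_j=X_{k-1}$. Then $X_j=\dots=X_{k-1}=A_j$ and $U_k\ge U_j+(v_k-v_j)A_j$, so the claim follows by induction.

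Type $v_k$ pays $v_kA_k-U_k$. By the claim and \eqref{eq:myerson}, the buyer's expected payment is at most
\[
\sum_kq(v_k)\big(\bar\varphi_kX_k-v_k(X_k-A_k)\big)\le\sum_kq(v_k)\bar\varphi_kA_k .
\]
Summing over the buyers gives at most $\OPT$. \qed

\subsection{Proof of Proposition \ref{prop:spread}}\label{app:spread}

\emph{Upper bound.} With one buyer, every schedule defines a feasible mechanism and so earns at most $\OPT$. We may therefore take $\kappa=0$.

Type $v$ runs OGA with step sizes $\eta_t$ on the gradients $g/\rho_v$. Apply Lemma \ref{lem:chain} to these gradients, with prices $p/\rho_v$, and multiply by $\rho_v$. Write $A=B(v)$. Since $\rho_vV_A(h/\rho_v,c^2)=V_A(h,\rho_vc^2)$, we obtain
\[
\av xp\le\sum_{c\in C}(2c+\delta)\Big(V_A(g_c,\rho_vc^2)-V_A\big(g_{c+\delta},\rho_v(c+\delta)^2\big)\Big)
\]
up to an error whose expectation is $o(1)$, if $m\to\infty$ slowly enough.

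After collecting terms, $V_A(g_c,\rho_vc^2)$ has a positive coefficient for each $c<1$, and $V_A(g,\rho_v)$ has coefficient $-(2-\delta)$. The function $V_A$ is non-increasing in the radius. The sum is thus at most
\[
\sum_{c\in C}(2c+\delta)(V_c-V_{c+\delta})+2\big(V_A(g,1)-V_A(g,\Gamma)\big).
\]
By Lemma \ref{lem:price}, the first term averages over types to at most $4\cdot\OPT+o(1)$.

For the second term, let $(w_\rho,n_\rho)$ attain $V_A(g,\rho)$. Then $V_A(g,1)-V_A(g,\Gamma)=\int_1^\Gamma n_\rho\,d\rho$. The menu that prices each plan $(w,n)$ at $\av wp+\rho n$ defines a schedule, in which type $v$ pays at least $\rho n_\rho$. So $n_\rho$ averages over types to at most $\OPT/\rho$, and the second term contributes at most $2\ln\Gamma\cdot\OPT$.

\emph{Lower bound.} Let $k=\lfloor\log_2\Gamma\rfloor$ and $M=2^k$. Take the values $1/M,2/M,4/M,\dots,1$, with $\Pr[v\ge u]=1/(Mu)$ for each $u$ in the support. Then $\OPT=1/M$ and $\E v=(1+k/2)\OPT$. Put $\rho_v=Mv$. Type $v$ then runs OGA with step sizes $\eta_t/M$ on the gradients $g/v$.

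Use one band of bids, with sweeps and pauses as in the proof of Theorem \ref{thm:lower}, timed by these step sizes. Ages advance at rate $M^2$. A bid of age $z$ has allocation $\mathbb I[z\ge-M]$ and payment $\mathbb I[z\ge0]$. Let
\[
Y_v(z)=(z+M)^+\quad(z\le0),\qquad Y_v(z)=(M-z/v)^+\quad(z\ge0).
\]
Set $y_j=Y_v(z_j)/M^2$. These entries sum to $(1+v)/2\le1$, and we place the remaining mass on the null bid.

During a sweep, $g_j/v-\dot y_j\le p_j$ for every bid, with equality on the support of $y$. So \eqref{eq:certificate} holds for the gradients $g/v$, with $\varepsilon=1$ and $F=\ip yp$. The mean of $F$ over a sweep is $v/2$. Pauses are handled as before. By Lemma \ref{lem:track}, long sweeps guarantee a limiting revenue arbitrarily close to $\E v/2=(1/2+k/4)\OPT$. \qed

\end{document}
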